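# Domination polynomials are not unimodal, and the minimum degree that forces them to be

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alikhani and Peng conjectured in 2009 that the domination polynomial of every graph is unimodal. We disprove this with explicit split and bipartite graphs. The coefficient sequence can have any limiting shape, it can have $n^{1/2-o(1)}$ peaks, and it can have exponentially deep valleys in graphs of bounded degree. We also determine the minimum degree that forces unimodality, up to an additive constant: it is $\frac12\log_2 n+\log_2\log_2 n+O(1)$. The best previous sufficient condition was $2\log_2 n-O(1)$.

## 1. Introduction

Graphs are finite and simple, $n$ denotes the order, $\delta$ the minimum degree, and $\log=\log_2$. A vertex set is *dominating* if it meets every closed neighbourhood. Let $d_k$ be the number of dominating $k$-sets of $G$. The *domination polynomial* is $D(G,x)=\sum_k d_kx^k$. It is *unimodal* if its coefficients are first nondecreasing and then nonincreasing.

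**Conjecture** (Alikhani and Peng [3]). *Every domination polynomial is unimodal.*

### Previous results

Beaton and Brown [4] proved the conjecture for paths, cycles, complete multipartite graphs, and all graphs with $\delta\ge2\log n$. In particular, it holds for almost all graphs. In 2026 Omar [14] improved the degree condition to $\delta\ge\log(n(n+2))-2$ and proved the conjecture for threshold graphs.

The conjecture is also known for graphs with a universal vertex and $n\ge2^{13}$ (Zhang [16]), for lollipops and spiders with at most 400 legs (Burcroff and O'Brien [9]), for powers of paths and cycles (Galvin and Zhang [10]), and for certain trees (Beaton and Schoonhoven [5]). Log-concavity was known to fail [4, 5], but to our knowledge no non-unimodal example was known. Alikhani and Jafari [2, Conjecture 2.9] made the same conjecture for total domination.

### New results

A graph is *split* if its vertices can be partitioned into a clique and an independent set. Every threshold graph is split. A dominating set is *total* if every vertex has a neighbour in it, and *connected* if it induces a connected subgraph.

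**Theorem 1.** *There are an explicit connected split graph and an explicit connected bipartite graph whose domination polynomials are not unimodal. The total and connected domination polynomials of the split graph are not unimodal either.*

So both conjectures are false. Let $X_G$ be the size of a uniformly random dominating set of $G$. Say that $(d_k)$ has *at least $M$ peaks* if there are indices $i_1<j_1<i_2<\dots<j_{M-1}<i_M$ with $d_{j_a}<\min(d_{i_a},d_{i_{a+1}})$ for every $a$.

**Theorem 2.**

(a) *For every Borel probability measure $\rho$ on $\mathbb R$, there are connected split graphs $G_j$ and reals $a_j>0$ and $b_j$ such that $(X_{G_j}-b_j)/a_j$ converges in distribution to $\rho$.*

(b) *For some $c>0$, there are arbitrarily large connected split graphs for which $(d_k)$ has at least $c\sqrt n/\log^2n$ peaks.*

**Theorem 3.** *There are constants $\Delta$ and $c>0$, and arbitrarily large connected graphs of maximum degree at most $\Delta$, such that $d_j\le e^{-cn}\min(d_i,d_k)$ for some $i<j<k$ with $d_i,d_k>0$.*

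**Theorem 4.** *There is a constant $C$ such that the following hold for all sufficiently large $n$.*

(a) *Every graph of order $n$ with $\delta\ge\frac12\log n+\log\log n+6$ has a unimodal domination polynomial.*

(b) *Some connected split graph of order $n$ with $\delta\ge\frac12\log n+\log\log n-C$ has a non-unimodal domination polynomial.*

No proof uses a computer. We have not tried to minimise the order in Theorem 1 (about $7.8\cdot10^9$) or the constants $\Delta$ and $C$.

### Method

Brown and Cameron [8] studied the *leafy extension* $H^*$, obtained by attaching a pendant vertex to every vertex of $H$. Their key tool is that this operation acts on the independence polynomial by a Möbius substitution (an identity also found in [12]):
$$i(H^*,x)=(1+x)^{|V(H)|}\;i\Big(H,\frac{x}{1+x}\Big).\tag{1}$$
They iterate the substitution to force unimodality.

We attach new vertices to cliques instead of single vertices. The same substitution then computes the domination polynomial (Lemma 5), with $x/(1+x)$ acting as the strength of a repulsive interaction that we are free to design. We design it so that at $x=1$ several families of dominating sets have comparable cardinalities but very different typical sizes. The new vertices blur the sizes on the scale $\sqrt n$, so the system of cliques must be sparse.

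Competing families were used to obtain non-unimodal independence sequences in [1, 7]. Section 4 borrows the "tribes" of Ben-Or and Linial [6]. Section 5 uses a biased form of the satisfiability coding lemma of Paturi, Pudlák and Zane [15].

## 2. Attaching vertices to cliques

Let $W$ be a finite set, and let $\mathcal Q=(Q_1,\dots,Q_m)$ be a list of nonempty subsets with union $W$. Repetitions are allowed. An *extension* of $(W,\mathcal Q)$ is a graph on $W\cup\{z_1,\dots,z_m\}$ in which each $Q_j$ is a clique and $z_j$ has neighbourhood exactly $Q_j$. Any further edges inside $W$ are allowed.

Making $W$ a clique gives the *split extension*, which is a connected split graph. If the $Q_j$ are the singletons of $W$, the extensions are the leafy extensions. For $S\subseteq W$, put $q(S)=|\{j:Q_j\subseteq S\}|$.

**Lemma 5.** *In any extension $G$, a set is dominating if and only if it meets $Q_j\cup\{z_j\}$ for every $j$. Hence*
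$$D(G,x)=(1+x)^m\sum_{S\subseteq W}x^{|W|-|S|}\Big(\frac{x}{1+x}\Big)^{q(S)}.\tag{2}$$

*Proof.* The condition is necessary because $Q_j\cup\{z_j\}$ is the closed neighbourhood of $z_j$. It is sufficient because these sets are cliques that cover all vertices. Thus a dominating set $A$ with $W\setminus A=S$ must contain the $q(S)$ vertices $z_j$ with $Q_j\subseteq S$, and is unrestricted on the other $z_j$. ∎

We set $d_k=0$ outside $0\le k\le n$ and detect valleys by averaging. Suppose the average of $(d_k)$ over an interval is smaller than its averages over an interval to the left and an interval to the right. Then $d_j<\min(d_i,d_k)$ for some $i<j<k$, so the sequence is not unimodal.

## 3. Explicit counterexamples

Fix integers $\kappa\ge2$, $t,L,r\ge1$ and $c_1,\dots,c_\kappa\in\{0,\dots,t\}$. For each *colour* $i\in[\kappa]$ and each *layer* $\ell\in[L]$, take a *block* $B_{i,\ell}$ consisting of $c_i$ disjoint triangles and $2(t-c_i)$ isolated vertices. Every block has exactly $4^t$ independent sets.

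Form a graph $H$ from the disjoint union of the blocks by joining $B_{i,\ell}$ completely to $B_{i',\ell'}$ whenever $i\ne i'$ and $|\ell-\ell'|\le1$. Let $W=V(H)$, and let $\mathcal Q$ list every edge of $H$ exactly $r$ times. Let $G$ be the split extension, so that $m=r|E(H)|$ and $n=|W|+m$.

Let $\mathcal D_i$ be the family of dominating sets $A$ such that $W\setminus A$ is independent in $H$ and contains only vertices of colour $i$. Put
$$\eta=(\kappa-1)L4^{-t}+|W|2^{-r}.$$

**Lemma 6.** *We have $|\mathcal D_i|=2^m4^{tL}\ge e^{-\eta}D(G,1)/\kappa$. The size of a uniformly random member of $\mathcal D_i$ has variance at most $n/4$ and mean*
$$\mu_i=|W|+\frac m2-tL+\frac{c_iL}4 .$$

*Proof.* Blocks of the same colour are not joined in $H$, and $q(S)=0$ when $S$ is independent in $H$. So $|\mathcal D_i|=2^m4^{tL}$, and the size of a random member is distributed as
$$|W|-\mathrm{Bin}(c_iL,\tfrac34)-\mathrm{Bin}(2(t-c_i)L,\tfrac12)+\mathrm{Bin}(m,\tfrac12)$$
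with independent terms. This gives the mean and the variance bound.

An independent set of $H$ meets at most one block in each layer. If it meets two consecutive layers, it uses the same colour in both. If it misses exactly $j$ layers, the other layers form at most $j+1$ runs. Therefore
$$i(H,1)\le\sum_j\binom Lj\kappa^{j+1}(4^t-1)^{L-j}=\kappa(4^t+\kappa-1)^L .$$

For each $S\subseteq W$, choose a maximal independent set $I$ of $H[S]$. Every vertex of $S\setminus I$ has a neighbour in $I$, so $q(S)\ge r|S\setminus I|$. By (2),
$$D(G,1)=2^m\sum_S2^{-q(S)}\le2^m\,i(H,1)\,(1+2^{-r})^{|W|}\le\kappa e^{\eta}\,2^m4^{tL}.\qquad∎$$

### Proof of Theorem 1

Take
$$\kappa=2,\qquad t=11,\qquad (c_1,c_2)=(0,11),\qquad L=2^{17},\qquad r=27.$$
Each block consists of 22 isolated vertices or of 11 triangles, and $3L-2$ pairs of blocks are joined. Thus $|W|=55L$ and $|E(H)|=726(3L-2)+33L$, which gives
$$n=59752L-39204=7{,}831{,}774{,}940 .$$
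Also $\eta=\frac1{32}+\frac{55}{1024}<0.085$, so $e^{-\eta}>0.915$.

Put $w=11\cdot2^{13}$. Then $\mu_2-\mu_1=4w$ and $w^2=61952L>n$. The consecutive intervals
$$I_1=(\mu_1-w,\mu_1+w],\qquad I_0=(\mu_1+w,\mu_2-w],\qquad I_2=(\mu_2-w,\mu_2+w]$$
each contain $2w$ integers. By Chebyshev's inequality, at least $3/4$ of the members of $\mathcal D_i$ have size in $I_i$, for $i=1,2$.

Let $\mathcal F$ be any family of dominating sets of $G$ that contains at least 99% of $\mathcal D_1$ and at least 99% of $\mathcal D_2$. For $i=1,2$, the proportion of $\mathcal F$ with size in $I_i$ is at least
$$0.74\cdot0.915/2>1/3 .$$
The proportion with size in $I_0$ is therefore less than $1/3$. So the sequence counting the members of $\mathcal F$ by size is not unimodal. We apply this to the following families.

*All dominating sets of $G$.* This shows that $D(G,x)$ is not unimodal.

*The total, or the connected, dominating sets of $G$.* If $A\in\mathcal D_i$, then $A\cap W$ has at least two vertices and meets every $Q_j$. Since $W$ is a clique, $A$ is both total and connected.

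*The dominating sets of $G'$*, where $G'$ is obtained from $G$ by deleting all edges inside $W$. This graph is bipartite, and it is connected because $H$ is. Its dominating sets also dominate $G$. A random member of $\mathcal D_i$ dominates every $z_j$ in $G'$, and contains each $z_j$ independently with probability $1/2$. Every vertex of $W$ has at least $2r=54$ neighbours in $G'$. So the proportion of $\mathcal D_i$ that fails to dominate $G'$ is at most $|W|2^{-54}<0.01$. ∎

### Proof of Theorem 2

(a) The set of attainable limits is weakly closed and invariant under increasing affine maps. Uniform measures on finite multisets of rationals are weakly dense. So it suffices to attain the uniform measure on a multiset $\{c_1,\dots,c_\kappa\}$ of nonnegative integers with $\kappa\ge2$.

Let $L\to\infty$ with $t=r=\lceil2\log L\rceil$. Then $\eta\to0$ and $n=O(L\log^3L)=o(L^2)$. Any two of the families $\mathcal D_i$ share only the $2^m$ sets that contain $W$. By Lemma 6, a uniformly random dominating set is within total variation distance $o(1)$ of a uniformly random member of a uniformly random $\mathcal D_i$. By Chebyshev's inequality,
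$$\frac4L\Big(X_G-|W|-\frac m2+tL\Big)$$
converges to the required measure.

(b) Let $J$ be large, and put $t=r=3J$ and $L=2^{15}t\,2^J$. For $0\le j<J$, take the set system above with $\kappa=2$, $(c_1,c_2)=(0,t)$ and $2^jL$ layers. Let $G$ be the split extension of the disjoint union of these $J$ systems. By Lemma 5, a random dominating set of $G$ is a union of independent random dominating sets, one for each system.

Each layer contributes at most $5t+r(18t^2+3t)\le26t^3$ vertices, so $n\le26t^32^JL$. The sum of the $J$ values of $\eta$ is at most $2^JL(4^{-t}+5t2^{-t})=o(1)$. Put $w=tL/16$. Then $w^2=128t^32^JL\ge4n$.

Choosing $\mathcal D_1$ or $\mathcal D_2$ in each system gives $2^J$ families, each of probability at least $(1-o(1))2^{-J}$. Their mean sizes are $\mu+4wi$ for $0\le i<2^J$ and some $\mu$, and their variances are at most $n/4$. By Chebyshev's inequality, each window
$$(\mu+4wi-w,\ \mu+4wi+w]$$
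contains $X_G$ with probability at least $0.9\cdot2^{-J}$.

The $2^J-1$ gaps between windows have the same length as the windows, and their total probability is at most $0.1$. So all but at most $2^J/9$ gaps have smaller probability than every window. This gives at least $2^{J-1}$ peaks. Finally, $n=O(J^44^J)$ and $J\le\log n$, so $2^{J-1}\ge c\sqrt n/\log^2n$. ∎

## 4. Bounded degree and large minimum degree

One construction proves both Theorem 3 and Theorem 4(b). Put $\varepsilon=10^{-3}$.

**Lemma 7.** *There is a constant $K$ such that, for every $h$, some $K$-regular bipartite multigraph $F$ with $h$ vertices on each side has the following property. Any two sets of size at least $\varepsilon h$ on opposite sides are joined by at least $5h$ edges.*

*Proof.* Take the union of $K_0$ independent random perfect matchings. Two given sets of size at least $\varepsilon h/2$ on opposite sides are joined by no edge with probability at most $(1-\varepsilon/2)^{K_0\varepsilon h/2}$. This is less than $4^{-h}$ for a large constant $K_0$. So in some outcome all such pairs are joined. In that outcome, a maximal matching between two sets of size at least $\varepsilon h$ has at least $\varepsilon h/2$ edges. Replace each edge by $10/\varepsilon$ parallel edges. ∎

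### The construction

Let $s\ge2^{15}$ be an integer, and put
$$u=\lceil\log s\rceil,\qquad\lambda=\frac1{2^u-1},\qquad\nu=\frac1{2^s-1}.$$
Note that $1800u\le s$. Throughout, $h$ exceeds a large absolute constant.

The set $W$ is a disjoint union of *small tribes* of size $u$ and *large tribes* of size $s$.

- Each left vertex of $F$ carries a group of small tribes. The number in each group lies between $1$ and $2/\lambda$, and will be chosen in Lemma 9.
- Each right vertex of $F$ carries a group of exactly $1/\nu$ large tribes.
- For each edge of $F$, each small tribe $T$ at its left end and each large tribe $T'$ at its right end, put $T\cup T'$ in $\mathcal Q$.

Since $2^u<2s$, the order $n_0$ of an extension satisfies
$$h\le n_0\le h\,(2^{u+1}u+2^ss+K2^{u+s+1})\le6Khs2^s .\tag{3}$$
Its minimum degree is at least $s+u$.

To adjust the order, we also allow *padding*: add to $W$ a new set $P$, and put $P$ in $\mathcal Q$ once. By Lemma 5, this adds to a random dominating set an independent, uniformly random nonempty subset of a set of size $|P|+1$.

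Let $G$ be any extension, padded or not, and let $A$ be a uniformly random dominating set. Let $U$ and $V$ be the sets of small and large tribes, respectively, that are disjoint from $A$. Let $q(U,V)$ count the members $T\cup T'$ of $\mathcal Q$ with $T\in U$ and $T'\in V$. By Lemma 5,
$$\Pr(U,V)=\frac1Z\,\lambda^{|U|}\nu^{|V|}2^{-q(U,V)},\tag{4}$$
where $Z$ is the normalising constant. Put
$$Z_1=\sum_U\lambda^{|U|},\qquad Z_2=\sum_V\nu^{|V|}=(1+\nu)^{h/\nu}.$$
Then $Z_1\le e^{2h}$ and $e^{0.9h}\le Z_2\le e^h$. The terms with $V=\emptyset$ or with $U=\emptyset$ show that $Z\ge\max(Z_1,Z_2)$.

### Two separated families

**Lemma 8.** *With probability at least $1-4e^{-0.07h}$,*
$$q(U,V)<5h,\qquad|U|+|V|<9h,\qquad|V|\notin(h/8,\,h/4].\tag{5}$$

*Proof.* Call $U$ or $V$ *thin* if it meets fewer than $\varepsilon h$ groups. There are at most $(e/\varepsilon)^{\varepsilon h}$ choices for those groups, and $(e^3/\varepsilon)^{\varepsilon}<e^{0.01}$. Each group contributes a factor of at most $e^2$ to either of the following sums, so
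$$\sum_{U\text{ thin}}\lambda^{|U|}\le e^{0.01h},\qquad\sum_{V\text{ thin}}(2\nu)^{|V|}\le e^{0.01h}.\tag{6}$$
Also
$$\sum_{|V|\le h/4}\nu^{|V|}\le4^{h/4}(1+\nu/4)^{h/\nu}\le(4e)^{h/4}\le e^{0.6h}.\tag{7}$$

We now use (4), (6) and (7) to bound the probabilities of four events.

- $E_1$: $q(U,V)\ge5h$. Its probability is at most $2^{-5h}e^{3h}/Z\le e^{-0.9h}$.
- $E_2$: $|U|+|V|\ge9h$. Since $\sum_{U,V}(2\lambda)^{|U|}(2\nu)^{|V|}\le e^{6h}$, its probability is at most $2^{-9h}e^{6h}/Z\le e^{-0.9h}$.
- $E_3$: $U$ is thin and $|V|\le h/4$. Its probability is at most $e^{0.61h}/Z\le e^{-0.29h}$.
- $E_4$: $V$ is thin and $|V|>h/8$. Its probability is at most $Z_1\,2^{-h/8}e^{0.01h}/Z\le e^{-0.07h}$.

If $E_1$ fails, then $U$ or $V$ is thin, by Lemma 7. So (5) holds when all four events fail. ∎

**Lemma 9.** *The numbers of small tribes can be chosen so that $f:=\Pr(|V|\le h/8)$ lies in $[1/3,2/3]$.*

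*Proof.* With one small tribe in each group, (7) gives $f\le e^{\lambda h}e^{0.6h}/e^{0.9h}<1/3$.

With $2/\lambda$ small tribes in each group, $Z\ge(1+\lambda)^{2h/\lambda}\ge4^h$. By (6), $U$ is then thin with probability at most $e^{1.01h}/4^h$. If $U$ is not thin and $E_1,E_4$ both fail, then $|V|\le h/8$. Hence $f>2/3$ in this case.

Pass from the first choice to the second by adding one small tribe at a time. The total unnormalised weight of a fixed $V$ in (4) is
$$\nu^{|V|}\prod_{T\text{ small}}\big(1+\lambda2^{-q(\{T\},V)}\big).$$
Each step multiplies this weight by a factor in $[1,2]$, so $f$ at most doubles. Stop the first time that $f\ge1/3$. ∎

Fix this choice. Given $(U,V)$, the set $A$ contains $q(U,V)$ forced vertices $z_j$ and otherwise consists of independent pieces. These are a uniformly random nonempty subset of each tribe outside $U\cup V$, a fair choice for each remaining $z_j$ attached to tribes, and the padding piece if there is one.

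The size of a uniformly random nonempty subset of a $p$-set has variance at most $(p/4)/(1-2^{-p})\le p/2$. Therefore
$$\operatorname{Var}(|A|\mid U,V)\le n/2.\tag{8}$$
Let $\alpha\le u$ and $\beta\in[s/2,s]$ be the mean sizes of random nonempty subsets of a small and a large tribe. For a number $y$ that does not depend on $(U,V)$,
$$\mathbb E(|A|\mid U,V)=y-\beta|V|-\alpha|U|+\tfrac12q(U,V).$$
Define
$$\xi=4e^{-0.07h}+\Pr\Big(\big||A|-\mathbb E(|A|\mid U,V)\big|>\frac{sh}{200}\Big).$$

**Lemma 10.** *If $\xi\le1/12$, there are $i<j<k$ with $d_i,d_k>0$ and $d_j\le500\,\xi\min(d_i,d_k)$.*

*Proof.* When (5) holds,
$$\big|\alpha|U|-\tfrac12q(U,V)\big|\le9uh\le sh/200\le\beta h/100.$$
Put $R=(y-|A|)/(\beta h)$. With probability at least $1-\xi$, both (5) and $\big|R-|V|/h\big|\le0.02$ hold. By Lemma 9, $R$ lies in each of
$$[-0.02,\,0.145]\qquad\text{and}\qquad[0.23,\,9.02]$$
with probability at least $1/3-\xi\ge1/4$. It lies strictly between these intervals with probability at most $\xi$.

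Each outer interval corresponds to at most $10\beta h$ integer values of $|A|$. So each contains a value of probability at least $1/(40\beta h)$. The middle interval corresponds to at least $0.08\beta h$ integers, and one of these has probability at most $\xi/(0.08\beta h)$. ∎

### Proof of Theorem 3

Fix $s=2^{15}$, use no padding, and let $h\to\infty$. Inside $W$, include only the edges within members of $\mathcal Q$ and the edges of one path through all of $W$. The graph is connected, and its degrees are bounded in terms of $s$ and $K$. By (3), $n=\Theta(h)$.

Given $(U,V)$, the size $|A|$ is a sum of at most $n$ independent variables with values in $[0,s]$. Hoeffding's inequality gives $\xi\le e^{-\Omega(n)}$. Apply Lemma 10. ∎

### Proof of Theorem 4(b)

Given a large $n$, put
$$M=10^4,\qquad s=\Big\lfloor\log\frac{\sqrt n}{24KM}\Big\rfloor,\qquad h=\Big\lceil\frac{M\sqrt n}s\Big\rceil .$$
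Then $hs\le2M\sqrt n$, so $n_0\le n/2$ by (3). Pad to order exactly $n$ and take the split extension. Since $|P|\ge n/2-1$, we have
$$\delta\ge s+u\ge s+\log s\ge\tfrac12\log n+\log\log n-C$$
for an absolute constant $C$. By (8) and Chebyshev's inequality,
$$\xi\le4e^{-0.07h}+\frac{n/2}{(M\sqrt n/200)^2}=2\cdot10^{-4}+o(1)<\frac1{500}.$$
Lemma 10 shows that the domination polynomial is not unimodal. ∎

## 5. Proof of Theorem 4(a)

Let $n$ be large, and suppose $\delta\ge\delta_0:=\frac12\log n+\log\log n+6$. Put
$$p_k=\frac{d_k}{\binom nk},\qquad\mu=n2^{-\delta_0}=\frac{\sqrt n}{64\log n},\qquad w=2\lceil3\log n\rceil .$$
All asymptotic estimates below are uniform in $G$ and $k$. Write $\Pr_k$ and $\mathbb E_k$ for probability and expectation over a uniformly random dominating $k$-set $A$.

Call $v\in A$ *critical* if $A\setminus\{v\}$ is not dominating. Equivalently, some closed neighbourhood meets $A$ exactly in $v$. Let $a(A)$ be the number of critical vertices. Let $a'(A)$ count those for which such a neighbourhood of size at most $w$ exists.

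The main task is to prove $\mathbb E_k\,a^2\le n/3$ for $n/2\le k\le4n/5$. This variance bound gives log-concavity in that range. Levit [11] uses a similar passage from variance to log-concavity for independence polynomials.

**Step 1: the two ends.** Put $b=k-a(A)$. Every superset of a dominating set is dominating. Double counting the additions of one vertex, and of an ordered pair of vertices, gives
$$(n-k+1)\,d_{k-1}=d_k\,\mathbb E_kb,\tag{9}$$
$$(n-k+2)(n-k+1)\,d_{k-2}\le d_k\,\mathbb E_k[b(b-1)],\tag{10}$$
whenever $d_k>0$. In particular, $(n-k+1)d_{k-1}\le kd_k$ for $1\le k\le n$. So, as is well known [3, 4], $p_k$ is nondecreasing and
$$d_0\le d_1\le\dots\le d_{\lceil n/2\rceil}.\tag{11}$$

For $k\ge3n/4$, the union bound gives $p_k\ge1-n4^{-\delta-1}\ge3/4$. Hence
$$d_{k+1}\le\binom n{k+1}\le\frac13\binom nk\le d_k\qquad(k\ge3n/4).\tag{12}$$

**Step 2: $p_k\ge2^{-\mu}$ for $k\ge n/2$.** Choose each vertex independently with probability $\frac12-n^{-1/5}$. A given closed neighbourhood is missed with probability at most
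$$(\tfrac12+n^{-1/5})^{\delta_0+1}=(1+o(1))\frac{\mu}{2n}.$$
By Harris's inequality, increasing events are positively correlated under a product measure. So the chosen set dominates with probability at least $e^{-(1/2+o(1))\mu}$.

By Hoeffding's inequality, the chosen set has more than $n/2$ elements with probability at most $e^{-2n^{3/5}}$. Since $p_k$ is nondecreasing, for $k\ge n/2$ we obtain
$$p_k\ge e^{-(1/2+o(1))\mu}-e^{-2n^{3/5}}\ge2^{-\mu}.$$

**Step 3: small neighbourhoods.** Following the argument of [15], we show that for $0<\theta<1$,
$$\sum_{A\text{ dominating}}\theta^{|A|-a'(A)/w}(1-\theta)^{n-|A|}\le1.\tag{13}$$

Fix an ordering $\pi$ of the vertices and process them in that order. Call a vertex *forced* if it is the last vertex of a closed neighbourhood whose other vertices have all been rejected. Accept each forced vertex. Accept each other vertex with probability $\theta$, and reject it otherwise.

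This process outputs a given dominating set $A$ with probability $\theta^{|A|-f_\pi(A)}(1-\theta)^{n-|A|}$. Here $f_\pi(A)$ is the number of $v\in A$ that are last in some closed neighbourhood meeting $A$ exactly in $v$. These probabilities sum to at most $1$. For uniformly random $\pi$, we have $\mathbb E f_\pi(A)\ge a'(A)/w$. Averaging over $\pi$ and applying Jensen's inequality proves (13).

Now let $n/2\le k\le4n/5$ and $\theta=k/n$. Then $\binom nk\theta^k(1-\theta)^{n-k}\ge1/(n+1)$. So (13) and Step 2 give
$$\mathbb E_k\big[(5/4)^{a'/w}\big]\le\frac{n+1}{p_k}\le(n+1)2^\mu .$$
By Markov's inequality,
$$\Pr\nolimits_k\big(a'>\sqrt n/2\big)\le(n+1)\,2^\mu\,(4/5)^{\sqrt n/(2w)}=o(1/n).\tag{14}$$
The last estimate holds because $2w=(12+o(1))\log n$ and $\frac1{12}\log\frac54>\frac1{64}$.

**Step 4: large neighbourhoods.** We prove by downward induction that, for $n/2\le k\le4n/5$,
$$\mathbb E_k\,a^2\le n/3\qquad\text{and}\qquad d_k\le2d_{k-1}.\tag{15}$$
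By (12) and the induction hypothesis, $d_{j+1}\le2d_j$ for every $j\ge k$. For $k=\lfloor4n/5\rfloor$, this uses (12) alone.

Fix a set $T$ of $w$ vertices. Consider pairs $(A,R)$ in which $A$ is a dominating $k$-set disjoint from $T$ and $R\subseteq T$ has size $w/2$. The map $(A,R)\mapsto A\cup R$ is injective, and its values are dominating sets of size $k+w/2$. Therefore
$$\Pr\nolimits_k(A\cap T=\emptyset)\le\frac{d_{k+w/2}}{d_k\binom w{w/2}}\le(w+1)2^{-w/2}\le(w+1)n^{-3}.$$

In each closed neighbourhood of size greater than $w$, fix $w+1$ vertices. If $a(A)\ne a'(A)$, then one of these neighbourhoods meets $A$ in a single vertex. In that case $A$ misses one of the $w+1$ subsets of size $w$ of its fixed vertices. Hence
$$\Pr\nolimits_k(a\ne a')\le(w+1)^2n^{-2}=o(1/n).$$
Together with (14), this gives $\mathbb E_k\,a^2\le n/4+n^2\cdot o(1/n)\le n/3$.

It follows that $\mathbb E_kb\ge n/2-\sqrt n$. By (9),
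$$\frac{d_k}{d_{k-1}}\le\frac{n/2+1}{n/2-\sqrt n}\le2 .$$
This completes the induction.

**Step 5: conclusion.** For $n/2\le k\le4n/5$, (15) gives
$$\operatorname{Var}_kb\le\mathbb E_k\,a^2\le n/3\le\mathbb E_kb.$$
Hence $\mathbb E_k[b(b-1)]\le(\mathbb E_kb)^2$. By (9) and (10),
$$d_kd_{k-2}\le\frac{n-k+1}{n-k+2}\,d_{k-1}^2 .$$
So the positive sequence $d_{\lceil n/2\rceil},\dots,d_{\lfloor4n/5\rfloor}$ is log-concave, and hence unimodal. Together with (11) and (12), this shows that the whole sequence is unimodal. ∎

## 6. Two remarks

**Very well-covered graphs.** The same balancing at $x=1$ can be applied directly to (1). It refutes the conjecture of Levit and Mandrescu [13] that motivated [8], namely that very well-covered graphs have unimodal independence polynomials.

Let $H$ be the join of $2tK_2$ and $tK_6$. Like every leafy extension, $H^*$ is very well-covered, and (1) gives
$$i(H^*,x)=(1+3x)^{2t}(1+x)^{8t}+(1+7x)^t(1+x)^{9t}-(1+x)^{10t}.$$
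The first two terms are $2^{12t}$ times probability generating functions, with means $11t/2$ and $43t/8$ and variances $O(t)$. The coefficients of $(1+x)^{10t}$ sum to only $2^{10t}$. By Chebyshev's inequality, the two intervals of length $t/16$ centred at these means each carry a proportion $1/2-o(1)$ of the independent sets. The interval of the same length between them carries a proportion $o(1)$. So $i(H^*,x)$ is not unimodal for large $t$.

**Open questions.** Our results do not decide whether the domination polynomials of trees, planar graphs or regular graphs are unimodal. The least order and the least maximum degree of a counterexample also remain to be determined.
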